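\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Ballistic Orbits in Every Direction and Sharp Thresholds for Edge Orbits of ABC Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McMillen, Xin, Yu and Zlato\v s found ballistic orbits in ten directions for the ABC flow with $0<A\ll1$ and $B=C=1$. We prove that this flow has ballistic orbits in every direction of $\R^3$, and infinitely many periodic orbits in every homology class of the torus. We also find how far $B$ and $C$ may differ. For $B+C=2$ and $A\to0$, the result holds below the threshold $(B-C)^2\log(1/A)\sim8\pi A$, apart from a thin strip around the bifurcation of the stagnation points. Above the threshold every orbit is confined to a slab. Finally, for $B=C=1$ and arbitrary $A>0$, we show that diagonal edge orbits of the kind constructed by those authors exist if and only if $A\notin[1,\sqrt2]$.
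\end{abstract}

\tableofcontents

\section{Introduction}

The speed of a flame in a strong periodic flow depends on the streamlines that escape to infinity at a linear rate. In two dimensions these can be read off from the stream function. In three dimensions it is hard to tell, even for an explicit flow, in which directions such streamlines exist and when they disappear. We study both questions for the Arnold--Beltrami--Childress (ABC) flow \cite{Dom}.

\subsection{ABC flows}

The orbits $X=(x,y,z)$ of the ABC flow solve
\begin{equation}\label{abc}
x'=A\sin z+C\cos y,\quad y'=B\sin x+A\cos z,\quad z'=C\sin y+B\cos x .
\end{equation}
An orbit is \emph{ballistic} if it grows linearly in time. It is \emph{periodic of class} $k\in\Z^3$ if it is nonconstant and $X(t+T)=X(t)+2\pi k$ for some $T>0$ and all $t$. When $A=0$, the function $H=B\cos x+C\sin y$ is conserved. If also $B=C$, the lines $H=0$ cut the plane into square \emph{cells}. If $B<C$, channels running in the $x$ direction open between the cells.

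McMillen, Xin, Yu and Zlato\v s \cite{MXYZ} constructed \emph{spiral orbits} along the $z$ axis for small $A$. For small $A$ and $B=C=1$, they also constructed \emph{edge orbits}, which follow the cell boundaries, in the eight classes
\begin{equation}\label{eight}
(\pm1,0,0),\qquad (0,\pm1,0),\qquad (\pm1,\pm1,0).
\end{equation}
They conjectured that these classes occur for all $A>0$ \cite[Theorem 3.1 and Remark 3.1]{MXYZ}. Xin, Yu and Zlato\v s \cite{XYZ} obtained periodic orbits along the coordinate axes for $A=B=C=1$. Szumi\'nski and Llibre \cite{SL} recently studied orbits along an axis when two coefficients are small. Resonant orbits, chaotic orbits and invariant tori for one small coefficient are treated in \cite{ZKLH,HZD}.

\subsection{Edge orbits and KAM barriers}

By a symmetry and a change of time scale, we may assume $0<B\le C$ and $B+C=2$. Set
\begin{equation}\label{Lambda}
\Lambda=\frac{(C-B)^2\log(1/A)}{8\pi A},\qquad \mu=\frac{C^2-B^2}{A^2}.
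\end{equation}
We prove three results. In the first two, $\gamma\in(0,1)$ is arbitrary and $A<A_0(\gamma)$.
\begin{enumerate}
\item[(i)] If $\Lambda\le1-\gamma$ and $|\mu-1|\ge\gamma$, then every path in the lattice $2\pi\Z^3$ is followed by an orbit. Every class $k\in\Z^3$ contains infinitely many periodic orbits, and there is a ballistic orbit in every direction (Theorem \ref{all}). The setting of \cite[Theorem 3.1]{MXYZ} is the case $\Lambda=\mu=0$.
\item[(ii)] If $\Lambda\ge1+\gamma$, then $y$ varies by less than $3\pi$ along every orbit (Theorem \ref{kam}). So the constant $8\pi$ is sharp.
\item[(iii)] For $B=C=1$, diagonal edge orbits of the kind constructed in \cite{MXYZ} exist exactly when $A\notin[1,\sqrt2]$. For these $A$, all eight classes \eqref{eight} occur (Theorem \ref{range}).
\end{enumerate}
The value $\mu=1$ is where the stagnation points merge and disappear \cite{Dom}. The condition on $\mu$ removes an interval of length $\gamma A^2$ from a range of $C-B$ whose length is of order $\sqrt{A/\log(1/A)}$. We do not treat this interval. For $A\in[1,\sqrt2]$, we do not decide whether diagonal orbits of a more complicated shape exist.

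The symmetric shooting of \cite{MXYZ,XYZ}, on which (iii) builds, produces only classes lying in a few special planes. For (i) we use a different mechanism. An orbit can wait near a corner of a cell while $z$ drifts slowly, and the value of $z$ at departure selects its next route. Concatenating such routes is in the spirit of the anti-integrable limit \cite{BT}. We follow them with a separatrix map, a standard tool of the physics literature on chaotic layers (see \cite{ZSC} for such layers in steady flows). One route is an instance of adiabatic capture and release (compare \cite{NSTV}). The topological step is the method of stretching along paths of Papini and Zanolin \cite{PZ}.

\subsection{Applications to front propagation}

Let $V$ be the vector field in \eqref{abc}. Let $s_T(d,KV)$ be the turbulent flame speed in the unit direction $d$ for the G-equation $G_t+KV\cdot\nabla G+|\nabla G|=0$. Xin and Yu \cite{XY} proved that
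\[
\lim_{K\to\infty}\frac{s_T(d,KV)}{K}=\max_{X'=V(X)}\ \limsup_{t\to\infty}\frac{d\cdot X(t)}t .
\]
In case (i) this limit is positive for every $d$, while in case (ii) it vanishes for $d=(0,\pm1,0)$. Thus linear enhancement across the channels is lost at $\Lambda=1+o(1)$.

\subsection{Organization of the paper}

Results (i), (ii) and (iii) are proved in \S\ref{sec.all}, \S\ref{sec.kam} and \S\ref{sec.range}. The last of these is nonperturbative and independent of the others. Open questions are collected in \S\ref{sec.end}.

\section{Edge orbits in every direction}\label{sec.all}

\begin{theorem}\label{all}
For each $\gamma\in(0,1)$ there is $A_0>0$ with the following property. Let $0<A<A_0$, $0<B\le C$, $B+C=2$, $\Lambda\le1-\gamma$ and $|\mu-1|\ge\gamma$.

(a) There is $T_0$ such that for every sequence $(k_j)_{j\in\Z}$ in $\Z^3$ with $|k_{j+1}-k_j|=1$, there are an orbit $X$ and times $t_j$ with
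\[
1\le t_{j+1}-t_j\le T_0,\qquad |X(t_j)-2\pi k_j|<2\pi .
\]
If $k_{j+N}=k_j+k$ for some $N\ge1$ and all $j$, then $X$ can be chosen periodic of class $k$.

(b) Every class $k\in\Z^3$ contains infinitely many periodic orbits that are distinct on the torus.

(c) For every unit vector $d\in\R^3$ there is an orbit that stays within a bounded distance of the line $\R d$ and satisfies $X(t)/t\to cd$ as $t\to\infty$, for some $c>0$.
\end{theorem}

\subsection{Coordinates and symmetries}

Put $\nu=(C-B)/2$, $\delta=A/\sqrt2$ and
\[
x=\xi+\eta,\qquad y=\xi-\eta-\frac\pi2,\qquad z=\phi+\frac\pi4 .
\]
With $\psi=\sin\xi\sin\eta+\nu\cos\xi\cos\eta$, the system becomes
\begin{equation}\label{sys}
\xi'=\psi_\eta+\delta\cos\phi,\qquad \eta'=-\psi_\xi+\delta\sin\phi,\qquad \phi'=-2\psi .
\end{equation}
It is convenient to allow both signs of $\nu$, with $\mu=2\nu/\delta^2$. We write
\[
\ell=\log(1/\delta),\qquad \omega=|\nu|+\delta,\qquad \rho=\delta\omega\sqrt\ell .
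\]
Since $\Lambda\le1$, we have $\omega^2=o(\delta)$. Here and below, $o(\cdot)$ refers to $A\to0$. All estimates are uniform in $\nu$, and $c$ denotes positive constants depending only on $\gamma$.

Let $q=(\xi,\eta)$ and $e(\phi)=(\cos\phi,\sin\phi)$, and let $\wedge$ denote the determinant of two planar vectors. We call $\phi$ the \emph{heading}. The points $p=\pi(m,n)$, $m,n\in\Z$, are the \emph{vertices}, and they are even or odd according to $m+n$. Define
\[
I^p=\psi+\delta\,e(\phi)\wedge(q-p).
\]
Then $q'=(I^p_\eta,-I^p_\xi)$, and so
\begin{equation}\label{dI}
(I^p)'=2\delta\psi\,e(\phi)\cdot(q-p).
\end{equation}

Let $L$ be a symmetry of the square $[-1,1]^2$ that exchanges the axes exactly when $p$ is odd. Consider a map $(q,\phi)\mapsto(p+Lq,\tilde\phi)$, where $\tilde\phi=(\det L)\phi+\mathrm{const}$ and $e(\tilde\phi)=Le(\phi)$. Substitution shows that it takes solutions of \eqref{sys} to solutions, with $\nu$ replaced by $(-1)^{m+n}(\det L)\nu$. It takes $I^0$ to $(\det L)I^p$. We will use
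\begin{align*}
S_n(q,\phi)&=\big(\pi(n+1,n)+(\eta,\xi),\ \tfrac\pi2-\phi\big),\\
R(q,\phi)&=(-q,\ \phi-\pi),\\
P(q,\phi)&=\big((0,\pi)+(-\eta,\xi),\ \phi+\tfrac\pi2\big).
\end{align*}
The maps $S_n$ and $R$ preserve $\nu$, and $P$ changes its sign. The lattice $2\pi\Z^3$ of the original variables is generated by the shifts of $q$ by $\pi(\pm1,1)$ and of $\phi$ by $2\pi$.

\subsection{Passage near a vertex and the separatrix map}

By the Morse lemma with parameters, there are coordinates $(a,b)$ near $q=0$ such that
\[
I^0=ab+I^0(q_*),\qquad I^0(q_*)=\nu+O(\delta^2),
\]
where $q_*=\delta(-\cos\phi,\sin\phi)+O(\delta\omega)$ is the critical point of $I^0$ for fixed $\phi$. They depend smoothly on $(q,\nu,\delta e(\phi))$ and equal $(\sin\xi,\sin\eta)$ when $\nu=\delta=0$. With $\lambda=a_\xi b_\eta-a_\eta b_\xi=1+O(|a|+|b|+\omega)$, we get
\begin{gather}
a'=\lambda a+O(\delta|\psi|),\qquad b'=-\lambda b+O(\delta|\psi|),\label{ab}\\
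\psi=ab+\nu-\delta^2\sin\phi\cos\phi+O\big(\delta(|a|+|b|)+\delta^2\omega\big).\label{psi}
\end{gather}

Let $N_p=p+[-r,r]^2$, where $r\le1/10$ is fixed so small that these formulas hold in $N_0$ with $\lambda\ge1/2$. For small $A$, solutions enter $N_0$ transversally through $\eta=\pm r$ and leave it transversally through $\xi=\pm r$. A solution passing through $N_0$ therefore turns either left or right.

\begin{lemma}\label{corner}
Suppose a solution enters $N_0$ at time $0$ with $I^0=\nu+g$ and $|I^0|\le10\omega$, and stays in $N_0$ during $[0,\tau]$. Then $I^0=\nu+g+O(\delta\omega)$ on $[0,\tau]$, and the following hold.

(a) If $\tau\le\ell^2$, then $\phi(\tau)-\phi(0)=-2(\nu+g)\tau+O(\delta)$.

(b) If $\tau\ge\ell^2$, then $g=O(\delta\omega)$ and
\[
\phi'=\delta^2\big(\sin2\phi-\mu+O(\omega)\big)+O(\delta w),\qquad w(t)=e^{-t/2}+e^{(t-\tau)/2}.
\]

(c) If $|g|\ge\rho$, the solution leaves $N_0$ at time $\log(1/|g|)+O(1)$. It turns left if $g>0$ and right if $g<0$.
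\end{lemma}

\begin{proof}
Let $m=\max_{[0,\tau]}|\psi|\le2$. Integrating \eqref{ab} backward for $a$ and forward for $b$ gives
\begin{equation}\label{decay}
a=O(e^{(t-\tau)/2}+\delta m),\qquad b=O(e^{-t/2}+\delta m).
\end{equation}
In particular, the integral of $|a|+|b|$ up to time $\min(\tau,\ell^2)$ is $O(1)$. Since $(ab)'=O(\delta m(|a|+|b|))$, we have $ab=g+O(\delta m+\delta^2)$ for $t\le\ell^2$. For $t\ge\ell^2$, \eqref{decay} gives $ab=O(\delta m+\delta^2)$. Now \eqref{psi} yields $m=O(\omega+\delta m)$, so $m=O(\omega)$. If $\tau\ge\ell^2$, comparison of the two estimates at $t=\ell^2$ gives $g=O(\delta\omega)$. The claim about $I^0$ follows in both cases.

For (a), integrate $\psi=I^0+O(\delta(|a|+|b|+\delta))$. For (b), insert \eqref{decay} into \eqref{psi}, noting that $ab=O(e^{-\tau/2}+\delta\omega w+\delta^2\omega^2)$.

In (c), the solution leaves before time $\ell^2$ by (b), and $ab=(1+o(1))g$ throughout. Hence $a$ and $b$ keep their signs, which determines the turn. Also
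\[
(\log|a|)'=\lambda+O(\delta\omega|b|/|g|)=1+O(|a|+|b|+\omega).
\]
Since $|a|$ is comparable to $|g|$ at entry and to $1$ at exit, integration gives the exit time.
\end{proof}

The symmetries with $\det L=1$ transfer the lemma to every vertex. On leaving a box, the solution has $\psi=O(\omega)$, so it is within $O(\omega)$ of an edge of the grid. It follows that edge and reaches the next box in time $O(1)$. During this time $\phi$ changes by $O(\omega)$ and, by \eqref{dI}, $I^p$ changes by $O(\delta\omega)$.

Let $p_j$ be the vertices visited. Let $I_j$ and $\phi_j$ be the values of $I^{p_j}$ and $\phi$ on entering $N_{p_j}$, and put $g_j=I_j-\psi(p_j)$. As long as $|I_j|\le10\omega$ and $|g_j|\ge\rho$, we obtain the separatrix map
\begin{align}
\phi_{j+1}&=\phi_j-2I_j\log(1/|g_j|)+O(\omega),\label{map1}\\
I_{j+1}&=I_j-\delta\,e(\phi_{j+1})\wedge(p_{j+1}-p_j)+O(\delta\omega).\label{map2}
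\end{align}

We call a solution \emph{released} if it leaves $N_0$ after a stay as in Lemma \ref{corner}(b). For such a solution we set $p_0=0$ and let $I_0,\phi_0$ denote the values at exit. Then $I_0=\nu+O(\delta\omega)$ and $\phi_1=\phi_0+O(\omega)$, and \eqref{map2} holds for $j=0$.

\subsection{Rectangles and routes}

For a compact interval $J$, define
\[
Q_\pm(J)=\{\eta=\pm r,\ |\xi|\le r,\ |I^0-\nu|\le\rho,\ \phi\in J\}.
\]
This is a rectangle in the coordinates $(I^0,\phi)$. A \emph{crossing path} is a path in it that joins the two sides $I^0-\nu=\pm\rho$. We use the same terms for the images of these rectangles under the symmetries. If $\sigma$ changes the sign of $\nu$, then $\sigma Q$ means the image of the rectangle defined with $-\nu$.

We write $Q\Rightarrow Q'$ if the flow, with a continuous travel time at least $1$, maps a compact set $\mathcal K\subset Q$ into $Q'$, and every crossing path of $Q$ has a subpath in $\mathcal K$ whose image is a crossing path of $Q'$. The next lemma is from \cite{PZ}, and we recall its short proof.

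\begin{lemma}\label{fix}
If $Q_0\Rightarrow Q_1\Rightarrow\dots\Rightarrow Q_n$, then some solution visits these rectangles in order. If $Q_n$ is the translate of $Q_0$ by $2\pi k\in2\pi\Z^3$, this solution can be chosen periodic of class $k$.
\end{lemma}

\begin{proof}
Taking subpaths repeatedly shows that the composed map $F$ realizes $Q_0\Rightarrow Q_n$. This proves the first claim. For the second, identify both rectangles with $[0,1]^2\ni(s_1,s_2)$, so that crossing paths join $s_1=0$ to $s_1=1$. The compact set $\{F_1=s_1\}$ meets every crossing path. It therefore contains a continuum joining $s_2=0$ to $s_2=1$, and $F_2-s_2$ vanishes somewhere on this continuum.
\end{proof}

A \emph{route} is a sequence of adjacent vertices $p_0=0,p_1,\dots$ with \emph{checkpoints} $0<j_0<j_1<\cdots$ and a fixed choice of sign in $f_k=\pm g_{j_k}$. A compact interval $W$ is a \emph{window} for the route if every solution released toward $p_1$ with $\phi_0\in W$ behaves as follows. It follows the route to the first checkpoint. Whenever $f_0,\dots,f_k\ge\rho$, it follows the route to the next checkpoint and
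\begin{equation}\label{drop}
f_{k+1}\le f_k-4\rho .
\end{equation}
The \emph{count} of the solution is the first $k$ with $f_k\le\rho$. We say that $W$ \emph{brackets} $n$ if one heading in $W$ forces the count to be less than $n$ and another forces it to be greater than $n$.

\begin{lemma}\label{route}
Let $J$ and $W$ be disjoint compact intervals independent of $A$. Assume that, on a fixed neighborhood of their convex hull, $\sin2\phi-\mu$ has modulus at least $\gamma/2$ and the sign that points from $J$ to $W$. Let $W$ be a window that brackets $n$. Let $Q'$ be a rectangle at $p_{j_n}$ containing the entry points of all released solutions with $\phi_0\in W$, count $n$ and $|f_n|\le\rho$. Then $Q_\pm(J)\Rightarrow Q'$ for small $A$.
\end{lemma}

\begin{proof}
Consider solutions starting in $Q_\pm(J)$, and let $\tau$ be their exit time from $N_0$. If $\tau\le\ell^2$, the exit heading is within $o(1)$ of $J$. If $\tau\ge\ell^2$, we use Lemma \ref{corner}(b) and $\int w\le4$. Up to an error $O(\delta)$, the heading moves toward and past $W$ with speed at least $\gamma\delta^2/4$, and it cannot return. Thus an exit heading in $W$ implies $\ell^2<\tau\le O(\delta^{-2})$, and all sufficiently long stays end with a heading beyond $W$.

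The ends of a crossing path leave $N_0$ through opposite sides, before time $\ell^2$. The sets of path parameters that leave through the two sides are open and disjoint. Start from the end that leaves toward $p_1$ and follow the path to the first parameter outside its set. That solution never leaves, so $\tau\to\infty$ as we approach it. Hence some subpath consists of solutions released toward $p_1$ whose headings lie in $W$ and cover $W$.

On this subpath consider the closed set where $f_0,\dots,f_{n-1}\ge\rho$ and $f_n\ge-\rho$. By \eqref{drop}, $f_k\ge3\rho$ on it for $k<n$, so $f_n=-\rho$ at its relative boundary points. Since $W$ brackets $n$, the set contains a point with $f_n>\rho$ and is not the whole subpath. It therefore contains an interval on which $f_n$ runs from $\rho$ to $-\rho$ within $[-\rho,\rho]$. The image of this interval crosses $Q'$.

Take for $\mathcal K$ the points that leave toward $p_1$ with heading in $W$ and satisfy $f_0,\dots,f_{n-1}\ge\rho\ge|f_n|$. Bounded travel times and transversality show that $\mathcal K$ is compact and that the travel time is continuous.
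\end{proof}

\subsection{A staircase and a spiral}

Fix $s\in(0,1/20)$ such that
\begin{equation}\label{s}
\sin2\phi\ge1-\gamma/2\qquad\text{for }|\phi-\pi/4|\le6s .
\end{equation}
The \emph{staircase} is the route $p_{2k}=\pi(k,k)$, $p_{2k+1}=\pi(k+1,k)$, with $f_k=g_{2k+1}$. Write $\theta_j=\pi/4-\phi_j$. The threshold $\Lambda=1$ enters through the next lemma.

\begin{lemma}\label{stair}
Let $\Lambda\le1-\gamma$ and $\nu\ge-\delta^2$, and let $A$ be small. Then one of two fixed compact intervals in $(-\pi/4,\pi/4)$ is a window for the staircase and brackets two consecutive integers $n,n+1$. Up to the checkpoint given by the count, $0<\theta_j<\pi$.

If $|\nu|\le\delta^2$, then the window lies in $[\pi/4-s,\pi/4)$, we have $0<\theta_j<2s$, and $n$ can be chosen independent of $\nu$.
\end{lemma}

\begin{proof}
Each step changes the heading by $O(\omega\ell)=o(1)$, so \eqref{map2} gives
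\begin{equation}\label{two}
I_{j+2}-I_j=-\pi A\big(\sin\theta_j+o(1)\big).
\end{equation}
Suppose for the moment that $\sin\theta_j\ge c$. Then $g_{2k}=I_{2k}-\nu<-\rho$ for $k\ge1$, which gives the required right turns at even vertices. The solution turns left at $p_{2k+1}$ when $f_k=I_{2k+1}+\nu\ge\rho$. Also \eqref{drop} holds, and $|I_j|\le10\omega$ up to the count. It remains to control $\theta_j$ and the count. Let $M$ be a large constant.

\medskip
\emph{Case 1: $\nu\ge M\delta$.} The constants in this case do not depend on $M$. Put
\[
h=\frac{\pi A}\nu=O(1/M),\qquad Y_k=\frac{I_{2k}}\nu,\qquad \Lambda_1=\frac{\nu^2\log(1/\nu)}{\pi A}.
\]
For small $\nu$, $\Lambda_1$ increases with $\nu$. When $\Lambda$ equals a fixed positive number, $\log(1/\nu)\sim\frac12\log(1/A)$ and so $\Lambda_1=\Lambda+o(1)$. Thus $\Lambda_1\le1-3\gamma/4$.

While $\sin\theta_j\ge c$, the numbers $|g_j|$ of either parity at the vertices already passed lie between $\rho$ and $O(\nu)$ and are $c\delta$-separated. There are $O(\nu/\delta)$ of them, and
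\[
\sum_{j\ge1}\Big(1+\Big|\log\frac{|g_j|}\nu\Big|\Big)=O(\nu/\delta+\ell).
\]
In \eqref{map1}, replace $\log(1/|g_j|)$ by $\log(1/\nu)$, and replace $I_{2k}$ and $I_{2k+1}$ by $\nu Y_k$. The total error over all steps is $O(\nu^2/\delta+\nu\ell)=o(1)$. With \eqref{two}, this gives
\[
Y_k=1-h\sum_{i<k}\sin\theta_{2i}+o(1),\qquad
\theta_{2k}=\theta_0+4\Lambda_1h\sum_{i<k}Y_i+o(1).
\]
By the discrete Gronwall inequality, $(Y_k,\theta_{2k})$ is within $O(h)+o(1)$ of the value at time $kh$ of the solution of
\[
\dot Y=-\sin\theta,\qquad\dot\theta=4\Lambda_1Y,\qquad (Y,\theta)(0)=(1,\theta_0).
\]
Along this pendulum orbit, $\cos\theta=\cos\theta_0-2\Lambda_1(1-Y^2)$.

Choose the window $\theta_0\in(0,\pi/2)$, $1-\gamma\le\cos\theta_0\le1-\gamma/2$. Then $|\cos\theta|\le1-\gamma/2$ until $Y$ reaches $-1$. For large $M$ and small $A$, induction on $j$ now justifies the assumption $\sin\theta_j\ge c$. Since $f_k=\nu(Y_k+1+O(h))$, the count multiplied by $h$ equals $T(\cos\theta_0)+O(h)+o(1)$, where
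\[
T(\chi)=\int_{-1}^1\Big(1-\big(\chi-2\Lambda_1(1-Y^2)\big)^2\Big)^{-1/2}dY .
\]
We have $T''\ge2$, so $T$ varies by at least $\gamma^2/16$ on the window. Fix $M$ so large that two consecutive integers are bracketed.

\medskip
\emph{Case 2: $-\delta^2\le\nu\le M\delta$.} Take the window $s_0\le\theta_0\le s$, with a small fixed $s_0>0$. For bounded $j$ and $k$, we have $\theta_j=\theta_0+o(1)$ and
\[
f_k=2\nu+\pi\delta\sin\phi_0-k\pi A\sin\theta_0+o(\delta).
\]
So the count is bounded and $\theta_j\in(s_0/2,2s)$. The count is at most $(M+1)/\sin s+2$ when $\theta_0=s$, and at least $1/(3s_0)-2$ when $\theta_0=s_0$. It suffices to take $s_0$ small.
\end{proof}

The \emph{spiral} is the route that goes repeatedly through $(0,0)$, $(-\pi,0)$, $(-\pi,\pi)$ and $(0,\pi)$, with $f_k=-g_{4k+3}$. It carries the heading past zeros of $\sin2\phi-\mu$, which the slow drift cannot cross.

\begin{lemma}\label{spiral}
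Let $|\nu|\le\delta^2$ and let $A$ be small. Then $\pi/4+[3s,4s]$ is a window for the spiral and brackets an integer. If $\phi_0=\pi/4+\beta$ lies in it, the heading at the checkpoint given by the count is $3\pi/4-\beta+o(1)$.
\end{lemma}

\begin{proof}
Put $h_j=-I_j/\delta$, $\alpha_j=\phi_j-\pi/4$, $\kappa=\pi/\sqrt2$ and $c_j(\alpha)=\kappa\cos(\alpha+j\pi/2)$. Then $g_j=-\delta h_j+O(\delta^2)$, $\rho\sim\delta^2\sqrt\ell$ and $h_0=O(\delta)$. As long as $g_j\le-\rho$ and $h_j\le10$, and also for $j=0$, the separatrix map reads
\[
\alpha_{j+1}=\alpha_j+2\delta\ell h_j+O(\delta),\qquad
h_{j+1}=h_j+(c_j-c_{j+1})(\alpha_{j+1})+O(\delta).
\]
Here we used that $h_j\log h_j$ is bounded. For $Z_j=h_j+c_j(\alpha_j)$, it follows that
\[
Z_{j+1}-Z_j=2\delta\ell\,\big(Z_j-c_j(\alpha_j)\big)c_j'(\alpha_j)+O(\delta).
\]
The sums of $c_j$, $c_j'$ and $c_jc_j'$ over four consecutive indices vanish, and $\delta^2\ell^2=O(\delta)$. Therefore
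\begin{equation}\label{four}
Z_{j+4}=Z_j+O(\delta),\qquad\alpha_{j+4}=\alpha_j+8\delta\ell Z_j+O(\delta).
\end{equation}
For $j=O(1/(\delta\ell))$, we conclude that
\[
Z_j=\kappa\cos\beta+o(1),\qquad\alpha_j=\beta+2j\delta\ell\kappa\cos\beta+o(1).
\]

For $j\equiv0,1,2,3\pmod4$, the number $h_j$ equals, respectively,
\[
Z_j-\kappa\cos\alpha_j,\quad Z_j+\kappa\sin\alpha_j,\quad Z_j+\kappa\cos\alpha_j,\quad Z_j-\kappa\sin\alpha_j .
\]
In particular $h_j<10$. Up to the count, the last expression keeps $\alpha_j$ within $o(1)$ of $[\beta,\pi/2-\beta]$. There the middle two are bounded below by a positive constant. By \eqref{four}, the first increases and the last decreases by at least $c\delta\ell\gg\rho/\delta$ per circuit. By induction, the solution follows the route and \eqref{drop} holds.

At the count, $\sin\alpha_j=\cos\beta+o(1)$, which gives the stated heading. The count multiplied by $8\delta\ell\kappa$ equals $(\pi/2-2\beta)/\cos\beta+o(1)$. This function of $\beta$ is strictly decreasing on $[3s,4s]$, so an integer is bracketed.
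\end{proof}

\subsection{Existence of ballistic edge orbits}

\begin{proof}[Proof of Theorem \ref{all}]
We will choose a rectangle $Q$ and a finite set of symmetries $\sigma$, called \emph{moves}, with $Q\Rightarrow\sigma Q$. Each word in the moves then gives a chain
\[
Q\Rightarrow\sigma_1Q\Rightarrow\sigma_1\sigma_2Q\Rightarrow\cdots .
\]
We claim that every lattice translation is such a word. It suffices to check that the group generated by the moves contains the lattice, and that each move occurs in a word equal to the identity. Indeed, the inverse of each move is then also a word.

\medskip
\emph{Case 1: $\mu\ge1+\gamma$.} Let $Q=Q_-([\pi/4,5\pi/4])$. We have $\sin2\phi-\mu\le-\gamma$ everywhere. Apply Lemmas \ref{route} and \ref{stair} to the staircase and to its image under $R$. They show that $S_n$, $S_{n+1}$ and $U=RS_n$ are moves.

The maps $S_{n+1}S_n^{-1}$ and $U^2$ shift $q$ by $\pi(1,1)$ and $\pi(-1,1)$, and $R^2$ shifts $\phi$ by $-2\pi$. For $m=n,n+1$, the maps $US_m$ and $S_mU$ act on $q$ as half-turns and shift $\phi$ by $-\pi$ and $\pi$. Hence $(US_m)^2(S_mU)^2$ is the identity.

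\medskip
\emph{Case 2: $|\mu|\le1-\gamma$.} Everything in this case holds for both signs of $\nu$, so moves that change this sign can be composed. Let
\[
Q=Q_+(\pi/4+[-5s,-2s]),\qquad\tilde Q=Q_-(\pi/4+[0,2s]).
\]
By \eqref{s} and Lemmas \ref{route} and \ref{stair}, $Q\Rightarrow S_m\tilde Q$ for $m=n,n+1$. By Lemmas \ref{route} and \ref{spiral}, $Q\Rightarrow PQ$ and $\tilde Q\Rightarrow PQ$. Thus $P$, $S_nP$ and $S_{n+1}P$ are moves.

The lattice is generated by $P^4$, by $S_{n+1}S_n^{-1}$, and by the conjugate of the latter under $P$. If $U=S_mP$, then $UPU$ acts on $q$ as a rotation by $-\pi/2$ and shifts $\phi$ by $-\pi/2$. Hence $P^4(UPU)^4$ is the identity. This proves the claim.

\medskip
Fix a word for each of the six unit steps of the lattice. The corresponding travel times lie in some interval $[1,T_0]$, and $|X|<6$ on $Q$. Lemma \ref{fix} gives (a) for finite sequences and for periodic ones. Compactness then gives it for all sequences. For (b), take periodic sequences with the given $k$ that make longer and longer excursions away from $\R k$.

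For (c), take a lattice path that moves monotonically in each coordinate and stays close to $\R d$. The orbit from (a) satisfies, for some $c_1,c_2>0$ and all $t_2\ge t_1$,
\[
\operatorname{dist}\big(X(t_2)-X(t_1),\R d\big)\le c_2,\qquad
d\cdot\big(X(t_2)-X(t_1)\big)\ge c_1(t_2-t_1)-c_2 .
\]
These inequalities pass to all orbits in its closure on the torus. That closure carries an invariant probability measure. By Birkhoff's theorem, $X(t)/t$ converges for one of these orbits, and the limit is a positive multiple of $d$.
\end{proof}

\section{KAM barriers above the threshold}\label{sec.kam}

\begin{theorem}\label{kam}
For each $\gamma>0$ there is $A_0>0$ such that if $0<A<A_0$, $0<B\le C$, $B+C=2$ and $\Lambda\ge1+\gamma$, then every orbit satisfies $|y(t)-y(0)|<3\pi$ for all $t$.
\end{theorem}

We use Moser's small twist theorem \cite[\S\S32--34]{SM}. Consider a real analytic map of an annulus,
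\[
(\vartheta,J)\mapsto\big(\vartheta+\varepsilon(\Omega(J)+f),\ J+\varepsilon g\big),\qquad 0<\varepsilon\le1,\quad\Omega'\ne0,
\]
under which every simple closed curve going around the annulus meets its image. If $f$ and $g$ are small enough on a fixed complex neighborhood, then the map has an invariant curve that is a graph over $\vartheta$. The required smallness does not depend on $\varepsilon$.

\begin{proof}[Proof of Theorem \ref{kam}]
Let $\nu=(C-B)/2$ and $Y=H/(2\nu)$. In the channel $|Y|<1$, $|y|<\pi/2$ we use the coordinates $(x,z,Y)$. There $D=C\cos y$ satisfies
\[
D^2=4\Big(\nu(1-Y)+B\cos^2\frac x2\Big)\Big(\nu(1+Y)+B\sin^2\frac x2\Big),
\]
and \eqref{abc} gives
\begin{equation}\label{channel}
\frac{dz}{dx}=\frac{2\nu Y}{D+A\sin z},\qquad
\frac{dY}{dx}=\frac A{2\nu}\,\frac{D\cos z-B\sin x\sin z}{D+A\sin z}.
\end{equation}
Let $F$ be the map from $x=0$ to $x=2\pi$, with $z$ taken modulo $2\pi$. We will have $x'>0$ wherever $F$ is used.

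Since $\operatorname{curl}V=V$, the integral of $V\cdot dX$ is the same over a closed curve and over its image. The differential of this form on the section is $x'\,dy\wedge dz$, which is an area form. Hence $F$ has the intersection property.

An invariant curve of $F$ going around the annulus sweeps out an invariant surface in $\R^3$ that separates $y=-\pi/2$ from $y=\pi/2$. This surface and its translates give the stated bound. It therefore suffices to find such a curve along a subsequence of any sequence of parameters with $A\to0$ and $\Lambda\ge1+\gamma$. We may assume $\nu\to\nu_*\in[0,1]$.

If $\nu_*>0$, then $F$ converges on a complex neighborhood of $Y=0$ to
\[
(z,Y)\mapsto\Big(z+2\nu_*Y\int_0^{2\pi}\frac{dx}D,\ Y\Big).
\]
This map has nonzero twist at $Y=0$, so Moser's theorem applies.

If $\nu_*=0$, put $\varepsilon=\nu\log(1/\nu)$. By the comparison of $\Lambda_1$ with $\Lambda$ in Lemma \ref{stair}, we may assume
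\[
\frac{\pi A}{\nu\varepsilon}=\frac1{\Lambda_1}\to\kappa\in\Big[0,\frac1{1+\gamma}\Big].
\]
Let $Y$ range over a compact subset of the complex unit disc, and let $\operatorname{Im}z$ be bounded. Both factors of $D^2$ have positive real part, so $D$ is analytic. Moreover, $|D|$ is comparable to $\sqrt\nu+|\sin x|\gg A$, and $D\sim|\sin x|$ where $|\sin x|\gg\sqrt\nu$. It follows that, uniformly,
\[
\int_0^{2\pi}\frac{dx}D\sim\int_0^{2\pi}\frac{dx}{|D|}\sim2\log\frac1\nu,\qquad
\int_0^{2\pi}\frac{\sin x}D\,dx\to0 .
\]
By \eqref{channel}, $z$ and $Y$ change by $O(\varepsilon)$ over a period. Freezing them on the right-hand side then gives
\[
F(z,Y)=(z,Y)+\varepsilon\,(4Y,\ \kappa\cos z)+o(\varepsilon)
\]
on these complex domains.

The field $(4Y,\kappa\cos z)$ conserves $J=2Y^2-\kappa\sin z$. Because $\kappa<1$, the upper branches of the levels near $J=1$ go around the annulus and lie in $0<Y<1$. Their period $\oint dz/(4Y)$ has negative derivative in $J$. In terms of $J$ and the normalized time along these curves, $F$ has the form required by Moser's theorem, with $f,g=o(1)$.
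\end{proof}

\section{Edge orbits beyond the near-integrable regime}\label{sec.range}

In this section $B=C=1$, and $A=\epsilon>0$ is arbitrary. We keep $\delta=\epsilon/\sqrt2$, put $\delta_0=1/\sqrt2$, and otherwise start with new notation.

A \emph{direct crossing} is a piece of an orbit along which $z$ increases by less than $\pi$, while $(x,y)$ passes through the interior of a cell from the midpoint $(-\pi/2,0)$ of one edge to the midpoint $(\pi/2,\pi)$ of the opposite edge. The half-turns about the vertical lines through these two points reverse the flow. So a direct crossing extends to a periodic orbit of class $(1,1,0)$. The diagonal orbits of \cite{MXYZ} are of this kind, with $z$ increasing from some $a\in(\pi/6,\pi/4)$ to $\pi/2-a$.

\begin{theorem}\label{range}
(a) A direct crossing exists if and only if $\epsilon\notin[1,\sqrt2]$. In particular, the classes $(\pm1,\pm1,0)$ contain periodic orbits for all such $\epsilon$.

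(b) The classes $(\pm1,0,0)$ and $(0,\pm1,0)$ contain periodic orbits for all $\epsilon>0$.
\end{theorem}

The substance is in (a). Part (b) is a variant of the shooting in \cite{MXYZ,XYZ}, included to cover all of \eqref{eight}. The symmetry $(x,y,z)\mapsto(\pi/2-y,\pi/2+x,z-\pi/2)$ rotates classes by a right angle, so one class suffices in each part.

Put $x=u+v-\pi/2$, $y=u-v$ and $z=\theta-\pi/4$. The cell is $0<u<\pi$, $|v|<\pi/2$, the two midpoints are $(0,0)$ and $(\pi,0)$, and
\begin{equation}\label{uv}
u'=\sin u\sin v+\delta\sin\theta,\qquad v'=\cos u\cos v-\delta\cos\theta,\qquad\theta'=2E,
\end{equation}
where $E=\sin u\cos v$. We have
\begin{equation}\label{E}
E'=\delta(\cos u\cos v\sin\theta+\sin u\sin v\cos\theta)=\delta(v'\sin\theta+u'\cos\theta).
\end{equation}
The system is invariant under
\begin{equation}\label{rev}
(t,u,v,\theta)\mapsto(-t,\pi-u,v,\pi-\theta).
\end{equation}
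Let $X_a$ be the solution with $(u,v,\theta)(0)=(0,0,a)$.

\subsection{Existence of direct crossings}

Let $\mathcal D=\{0<u<\pi/2,\ |v|<\pi/2,\ 0<\theta<\pi/2\}$. For $0<a<\pi/2$, the solution $X_a$ enters $\mathcal D$ at once.

\begin{lemma}\label{triangle}
Let $\epsilon<1$ and $0<a<\pi/2$. Then $v>0$ while $X_a$ remains in $\mathcal D$. If $a$ is small, $X_a$ cannot leave $\mathcal D$ at a point with $u<\theta=\pi/2$.
\end{lemma}

\begin{proof}
By \eqref{E} and the Cauchy--Schwarz inequality, $E'\le\delta\sqrt{1-E^2}$. Hence $(\sqrt{1-E^2})'\ge-\delta\theta'/2$, and $\sqrt{1-E^2}\ge1-\delta\theta/2$. Whenever $v=0$, this gives
\[
v'\ge1-\delta(\theta/2+\cos\theta)\ge1-\delta_0(\pi/12+\sqrt3/2)>0 .
\]
The first claim follows.

Now set $\varrho=\sin\theta/\sin u$, $\Delta=\cos\theta-\cos u$ and $F=\varrho(\sin v+\delta)-2\cos v$. Then
\[
v'=(\cos v-\delta)\cos u-\delta\Delta,\qquad
\varrho'=\big(\delta\varrho(1-\varrho)-F\big)\cos u+2\Delta\cos v .
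\]
Let $v_1=\arccos\delta$. Since $\delta<\delta_0$, we have $F>0$ at $(v,\varrho)=(v_1,1)$. We claim that, inside $\mathcal D$, solutions cannot leave the curvilinear triangle
\[
\mathcal T=\{(v,\varrho):0<v<v_1,\ \varrho<1,\ F>0\}.
\]
On its closure $v>0$ and $0<\varrho\le1$, so $\Delta\ge0$. Where $\varrho=1$ and $F>0$, we have $\varrho'<0$. Where $v=v_1$ and $\varrho<1$, we have $v'<0$. Where $F=0$,
\begin{align*}
F'={}&\big[\delta\varrho(1-\varrho)(\sin v+\delta)+(\varrho\cos v+2\sin v)(\cos v-\delta)\big]\cos u\\
&+\big[2\sin v(\cos v-\delta)+\delta(2-\varrho)\cos v\big]\Delta>0 .
\end{align*}
This proves the claim. Since $\theta<u$ in $\mathcal T$, it remains to show that $X_a$ enters $\mathcal T$ when $a$ is small.

Along $X_0$ we have $u=\theta=0$ and $v'=\cos v-\delta$, so $v$ increases to $v_1$. On bounded time intervals, $(u,\theta)/a$ converges as $a\to0$ to the solution of
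\[
U'=U\sin v+\delta\Theta,\qquad\Theta'=2U\cos v,\qquad(U,\Theta)(0)=(0,1).
\]
For $t>0$, the ratio $\varrho=\Theta/U$ is positive and solves $\varrho'=\delta\varrho(1-\varrho)-F$. It therefore tends to the unique positive zero of the right-hand side at $v=v_1$. This zero is less than $1$, because $F(v_1,1)>0$, and at it $F=\delta\varrho(1-\varrho)>0$. So $(v,\Theta/U)\in\mathcal T$ at some finite time. For small $a$, the solution $X_a$ is then still in $\mathcal D$ and has $(v,\varrho)\in\mathcal T$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{range}(a)]
Let $\delta<\delta_0$ or $\delta>1$, and let $0<a<\pi/2$. We first show that $X_a$ leaves $\mathcal D$. Otherwise $\theta$ is a positive constant on its limit set, and $E=0$ there. Since $u'>0$ at $u=0$, the limit set lies on one of the invariant lines $v=\pm\pi/2$, $\theta=\pi/2$, on which $u'=\delta\pm\sin u$. This requires $v=-\pi/2$ and $\delta\le1$, which Lemma \ref{triangle} excludes.

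The exit point does not lie on those lines, by uniqueness. By \eqref{uv}, it does not have $u=0$ or $v=\pi/2$. If it has $u=\theta=\pi/2$, then \eqref{rev} produces a direct crossing. Suppose that this happens for no $a$. Then every exit is of one of two types:
\[
\text{(I)}\quad\theta<\pi/2\ \text{ and }\ (v=-\pi/2\text{ or }u=\pi/2);\qquad\quad
\text{(II)}\quad u<\theta=\pi/2 .
\]
These exits are transversal. This is immediate from \eqref{uv} except at $u=\pi/2$, $|v|<\pi/2$. There $u'=0$ would give $u''=\delta\cos v\cos\theta>0$, which is impossible at a first exit. So each type occurs on an open set of $a$.

Type (II) occurs for $a$ near $\pi/2$, because $\theta$ immediately exceeds $\pi/2$ along $X_{\pi/2}$. Type (I) occurs for small $a$. For $\delta<\delta_0$, this is Lemma \ref{triangle}. For $\delta>1$, the solution $X_0$ has $u=\theta=0$ and $v'\le1-\delta<0$, so nearby solutions reach $v=-\pi/2$ with $\theta$ small. This contradicts the connectedness of $(0,\pi/2)$.
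\end{proof}

\subsection{Nonexistence of direct crossings}

\begin{lemma}\label{ahead}
Let $1\le\epsilon\le\sqrt2$ and $0<a\le\pi/2$. Then $u<\theta$ along $X_a$ as long as it stays in the cell and $\theta\le\pi/2$.
\end{lemma}

\begin{proof}
Suppose not, and let $t_*$ be the first time with $u=\theta\le\pi/2$. Before $t_*$, $v=0$ implies $v'=\cos u-\delta\cos\theta>0$, because $\delta\le1$. So $v\ge0$ and $u'>0$ on $[0,t_*]$.

Put $k=1/\epsilon\in[\delta_0,1]$ and $G=kE-\sin v\sin\theta$. At a zero of $G$ we may substitute $k\sin u=\tan v\sin\theta$ in \eqref{uv} and \eqref{E}. With $c=\cos v$, this gives
\begin{equation}\label{G}
kc\,G'=\sin\theta\,(c-\delta_0)\Big[(2c^2+\sqrt2c-1)\cos\theta-kc^2\cos u\Big].
\end{equation}
At a zero before $t_*$ we have $\tan v<1$, so $c>\delta_0$. Then \eqref{G} is positive if $2\cos\theta>\cos u$. Let $t_1$ be the first time in $[0,t_*]$ with $2\cos\theta\le\cos u$, or $t_1=t_*$ if there is none. Since $G(0)=0$, we conclude that $G(t_1)\ge0$.

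Suppose first that $t_1=t_*$. Then $\tan v\le k$ at $t_*$, and
\[
0\ge\frac{(\theta-u)'}{\sin u}=2\cos v-\sin v-\delta\ge\frac{2-k}{\sqrt{1+k^2}}-\frac1{\sqrt2\,k}.
\]
Writing $k=1-m$ with $0\le m<0.3$, we find $2k^2(2-k)^2-1-k^2=2m-5m^2+2m^4$. This is positive unless $m=0$. Hence $\epsilon=1$ and $v(t_*)=\pi/4$. But for $\epsilon=1$, the line $u=\theta$, $v=\pi/4$ is invariant and does not contain $X_a(0)$, a contradiction.

Suppose now that $t_1<t_*$. On $[t_1,t_*]$ we have $\theta\ge\pi/3$, and we claim that $v<\pi/3$. Where $G\ge0$, we have $v\le\pi/4$. For the remaining times, put $m_0=\sqrt3\,\delta_0/2$. By \eqref{E},
\[
E'\ge\max(0,\ \delta v'\sin\theta)\ge m_0v' .
\]
At a zero of $G$ we have $v\le\pi/4$ and $E\ge\sin v\sin\theta\ge m_0v$. Integrating from the last such zero shows that $\cos v\ge E\ge m_0v$ wherever $G<0$. Since $m_0\pi/3>1/2$, the claim follows. Consequently,
\[
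(\cos u-2\cos\theta)'=\sin u\,\big[(4\cos v-\delta)\sin\theta-\sin u\sin v\big]>0\qquad\text{on }(t_1,t_*].
\]
So $\cos u>2\cos\theta$ at $t_*$, which contradicts $u=\theta\le\pi/2$.
\end{proof}

\begin{proof}[Proof of nonexistence in Theorem \ref{range}(a)]
Let $1\le\epsilon\le\sqrt2$, and suppose that a direct crossing exists. At both of its ends $u'=\delta\sin\theta\ge0$. Equality is impossible, since the lines $\sin u=\sin\theta=0$ are invariant. As $\theta$ increases by less than $\pi$, we may assume $0<\theta<\pi$ throughout.

By Lemma \ref{ahead}, $u<\theta$ at all points with $\theta\le\pi/2$. Applying the lemma after \eqref{rev} gives $u>\theta$ at all points with $\theta\ge\pi/2$. So $u-\theta$ never vanishes. Yet it is negative at the start and positive at the end.
\end{proof}

\subsection{Orbits along the axes}

\begin{proof}[Proof of Theorem \ref{range}(b)]
With $w=x+\pi/2$ and $\zeta=\pi/2-z$,
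\[
w'=\epsilon\cos\zeta+\cos y,\qquad y'=\epsilon\sin\zeta-\cos w,\qquad\zeta'=-\sin y-\sin w .
\]
Start at $(w,y,\zeta)=(0,0,b)$, where $0<b\le\pi/2$ and $\epsilon\sin b<1$. Stop at the first time when $y'=0$ or $\zeta=0$. For positive times up to the stop we have $0<-y<w\le\pi/2$ and $\zeta'<0$. Indeed, $w+y=0$ gives $(w+y)'=\epsilon(\cos\zeta+\sin\zeta)>0$, and $\cos w>\epsilon\sin\zeta>0$ before the stop. Since $w'\ge\epsilon\cos\zeta$, the stop comes in finite time. If $y'=0$ there, then $y''=\sin w\cos y-\epsilon\cos\zeta\sin y>0$. So the two sets of $b$ for which exactly one stopping condition holds are open.

Both sets are nonempty. For $b=0$ we have $\zeta'(0)=0$ and $\zeta''(0)=-\epsilon$, so solutions with small $b$ stop with $y'<0$. If $\epsilon\ge1$, the solution with $\epsilon\sin b=1$ has $y'(0)=y''(0)=0<y'''(0)$, so nearby solutions stop with $\zeta>0$. If $\epsilon<1$, take $b=\pi/2$. Where $w+\zeta=\pi/2$, we have
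\[
(w+\zeta)'=\cos y-\sin y-(1-\epsilon)\sin w>0 .
\]
Thus $\zeta>\pi/2-w\ge0$ at the stop.

By connectedness, some solution has $y'=\zeta=0$ at a time $t_1>0$, that is, $x=0$ and $z=\pi/2$. It is invariant under both maps
\[
(t,x,y,z)\mapsto(-t,-\pi-x,-y,z),\qquad (t,x,y,z)\mapsto(2t_1-t,-x,y,\pi-z).
\]
Applying their composition twice gives $X(t+4t_1)=X(t)+(2\pi,0,0)$.
\end{proof}

\section{Concluding remarks}\label{sec.end}

For small $A$, the ABC flow passes from having orbits along arbitrary lattice paths to having all of its orbits confined to slabs, and the change takes place at $\Lambda=1+o(1)$. Our proof leaves out $\mu$ near $1$. There the spiral route would have to start at headings close to $\pi/4$, where the error terms in \eqref{map1}--\eqref{map2} are too large to show that the orbit is captured. We expect this restriction to be technical.

\begin{conjecture}
Theorem \ref{all} holds without the condition $|\mu-1|\ge\gamma$.
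\end{conjecture}

Both endpoints in Theorem \ref{range}(a) have a geometric meaning. At $\epsilon=1$ the line $x=y=z$ joins stagnation points on opposite walls of the cell, and at $\epsilon=\sqrt2$ the stagnation points merge at the midpoints of the edges. Between these values, the conjecture of \cite{MXYZ} can hold only through diagonal orbits that are not built from direct crossings. Whether such orbits exist remains open, even for $A=B=C=1$.

\begin{thebibliography}{99}

\bibitem{BT} S. Bolotin and D. Treschev, \emph{The anti-integrable limit}, Russian Math. Surveys 70 (2015); arXiv:1601.06093.

\bibitem{Dom} T. Dombre, U. Frisch, J. M. Greene, M. H\'enon, A. Mehr and A. M. Soward, \emph{Chaotic streamlines in the ABC flows}, J. Fluid Mech. 167 (1986), 353--391.

\bibitem{HZD} D.-B. Huang, X.-H. Zhao and H.-H. Dai, \emph{Invariant tori and chaotic streamlines in the ABC flow}, Phys. Lett. A 237 (1998), 136--140.

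\bibitem{MXYZ} T. McMillen, J. Xin, Y. Yu and A. Zlato\v s, \emph{Ballistic orbits and front speed enhancement for ABC flows}, SIAM J. Appl. Dyn. Syst. 15 (2016); arXiv:1606.01461.

\bibitem{NSTV} A. Neishtadt, C. Sim\'o, D. Treschev and A. Vasiliev, \emph{Stability islands in domains of separatrix crossings in slow-fast Hamiltonian systems}, arXiv:math/0611468.

\bibitem{PZ} D. Papini and F. Zanolin, \emph{Fixed points, periodic points, and coin-tossing sequences for mappings defined on two-dimensional cells}, Fixed Point Theory Appl. 2004, 113--134.

\bibitem{SM} C. L. Siegel and J. K. Moser, \emph{Lectures on Celestial Mechanics}, Springer, 1971.

\bibitem{SL} W. Szumi\'nski and J. Llibre, \emph{Dynamics, periodic orbits and $C^1$ non-integrability of the ABC flow}, arXiv:2609.17449.

\bibitem{XY} J. Xin and Y. Yu, \emph{Asymptotic growth rates and strong bending of turbulent flame speeds of G-equation in steady two-dimensional incompressible periodic flows}, SIAM J. Math. Anal. 46 (2014), 2444--2467.

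\bibitem{XYZ} J. Xin, Y. Yu and A. Zlato\v s, \emph{Periodic orbits of the ABC flow with $A=B=C=1$}, SIAM J. Math. Anal. 48 (2016); arXiv:1601.02724.

\bibitem{ZSC} G. M. Zaslavskii, R. Z. Sagdeev and A. A. Chernikov, \emph{Stochastic nature of streamlines in steady-state flows}, Sov. Phys. JETP 67 (1988), 270.

\bibitem{ZKLH} X.-H. Zhao, K.-H. Kwek, J.-B. Li and K.-L. Huang, \emph{Chaotic and resonant streamlines in the ABC flow}, SIAM J. Appl. Math. 53 (1993), 71--77.

\end{thebibliography}

\end{document}
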